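\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\kk}{\mathsf k}
\newcommand{\vac}{\mathbf e}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Superdiffusion for random $\delta$-interactions]{Superdiffusive transport for random Schr\"odinger operators with $\delta$-interactions in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

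\begin{abstract}
We study the spreading of wave packets for Schr\"odinger operators with independent, identically distributed $\delta$-interactions on $\Z^3$. Hislop, Kirsch and Krishna proved that, at energies above $\pi^2$, the position moments of order $q>3$ grow at least linearly in time. We prove that the moment of order $q$ grows almost surely at least like $T^{q-1/2-o(1)}$, in every energy interval above $\pi^2$ and for every compactly supported $C^2$ single-site density. In particular, the mean square displacement is at least $T^{3/2-o(1)}$. For Cauchy distributed couplings we prove a matching upper bound when $q>3/2$. For arbitrary couplings we obtain the lower bound $T^{q-1}$. The main tool is a bound on the operator norm of the averaged resolvent that holds at any strength of the disorder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Rates of dynamical delocalization}

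Hislop, Kirsch and Krishna \cite{HKK} recently showed that the operator $H_\omega$ on $L^2(\R^3)$ with random $\delta$-interactions on $\Z^3$, which is dynamically localized near the bottom of its spectrum \cite{HKK1}, is dynamically delocalized above the energy $\pi^2$. The reason is that solutions of the free equation with a factor $\sin(\pi x_1)$ do not feel the interactions. The present paper asks how fast the resulting transport is.

For an initial state $\psi$ we write $\psi_t=e^{-itH_\omega}\psi$ and set
\[
\mm_{\psi,q}(T)=\frac1T\int_0^\infty e^{-t/T}\|\langle x\rangle^{q/2}\psi_t\|^2dt,\qquad
\mathcal P_\psi(r,T)=\frac1T\int_0^\infty e^{-t/T}\|1_{|x|>r}\psi_t\|^2dt .
\]
Thus $\mm_{\psi,q}(T)\ge r^q\,\mathcal P_\psi(r,T)$. Diffusion corresponds to $\mm_{\psi,2}\asymp T$ and ballistic motion to $\mm_{\psi,2}\asymp T^2$.

Rates of transport caused by exceptional energies are well understood in one dimension. For random polymer models, Jitomirskaya, Schulz-Baldes and Stolz \cite{JSS} found the lower exponent $q-\frac12$, and \cite{JSB} supplies the matching upper bound. The random Kronig--Penney model is treated in \cite{DKSB}, and Nakano and Xia \cite{NX} recently found the exact exponents of random mosaic operators. These works use transfer matrices. In higher dimensions, solutions that vanish on the support of the disorder were used for trimmed models and wave guides in \cite{ES,KK,HKK3}. For the present model, the best lower bound that we know of is that of \cite{HKK}.

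\subsection{The random $\delta$-interaction model}
The formal Hamiltonian is $H_\omega=-\Delta+\sum_{n\in\Z^3}\omega_n\delta(x-n)$ with $\omega_n\in\R$. Let $G_0(x;z)=e^{i\sqrt z|x|}/(4\pi|x|)$, with $\Ip\sqrt z>0$, be the kernel of $R_0(z)=(-\Delta-z)^{-1}$. For $\xi\in\ell^2(\Z^3)$ put $\gamma(z)\xi=\sum_n\xi_nG_0(\cdot-n;z)$. Let $M(z)$ be the matrix with entries $G_0(n-n';z)$ off the diagonal and $i\sqrt z/4\pi$ on it. The self-adjoint operator $H_\omega$ is defined by its resolvent \cite[Theorem III.1.1.1]{AGHH}
\begin{equation}\label{res}
R_\omega(z)=R_0(z)+\gamma(z)\Gamma^{-1}\gamma(\bar z)^*,\qquad \Gamma=\omega^{-1}-M(z).
\end{equation}
Sites with $\omega_n=0$ are left out. The first of the following hypotheses is that of \cite{HKK}.

\smallskip\noindent\textbf{Assumption 1.} \emph{The $\omega_n$ are iid with a bounded density $h_0$, supported in a compact subset of $\R\setminus\{0\}$.}

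\smallskip\noindent\textbf{Assumption 2.} \emph{The $\omega_n$ are iid with a compactly supported density $h_0$, and $\sqrt{h_0}$ is Lipschitz.}

\smallskip
Every compactly supported $C^2$ density satisfies Assumption 2, since $|h_0'|^2\le2\|h_0''\|_\infty h_0$.

\subsection{Summary of the main results}
We first recall the result to be improved.

\begin{thm}[{\cite[Theorem 1.3]{HKK}}]\label{old}
Let Assumption 1 hold, let $I\subset(\pi^2,\infty)$ be a bounded interval, and let $f_I$ be the indicator function of a small ball about $(\frac12,0,0)$. For $\psi=1_I(H_\omega)f_I$ and $q>3$, almost surely $\mm_{\psi,q}(T)\ge C(q,I)\,T$.
\end{thm}

Write $x=(x_1,y)$ with $y\in\R^2$, and define
\[
\Psi_f(y)=\int_\R\sin(\pi x_1)f(x_1,y)\,dx_1 .
\]
Throughout the paper, $I$ is a nonempty bounded open interval in $(\pi^2,\infty)$, $g$ is a bounded Borel function equal to $1$ on $I$, and
\[
\psi=g(H_\omega)f,\qquad\text{where $f\in L^2(\R^3)$ has compact support and }\Psi_f\ne0 .
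\]
This includes the initial state of Theorem \ref{old}.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item \emph{Arbitrary couplings.} For $q>1$ there is $c>0$ such that, for every real sequence $\omega$,
\[
\|\langle x\rangle^{q/2}\psi_t\|^2\ge c\,t^{q-1}\quad(t\ge1),\qquad\text{hence}\qquad \mm_{\psi,q}(T)\ge c'\,T^{q-1}\quad(T\ge1).
\]
\item \emph{Superdiffusion.} Under Assumption 2 there is $c>0$ such that almost surely, for every $\delta>0$ and all large $T$, we have $\mathcal P_\psi(cT,T)\ge T^{-1/2-\delta}$. Consequently
\begin{equation}\label{exponent}
\liminf_{T\to\infty}\frac{\log\mm_{\psi,q}(T)}{\log T}\ge q-\frac12\qquad\text{for all }q>0 .
\end{equation}
\item \emph{Rough distributions.} If $\omega$ is any stationary real sequence, for instance one satisfying Assumption 1, then the conclusion of (2) holds for the couplings $\omega_n+\lambda$, for Lebesgue almost every $\lambda\in\R$.
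\end{enumerate}
\end{thm}

Our second theorem shows that the exponent $q-\frac12$ is attained.

\begin{thm}\label{sharp}
Let the $\omega_n$ be iid with a Cauchy distribution, and let $g\in C_c^\infty(\R)$. For $q>3/2$ and large $T$,
\[
c\,T^{q-1/2}\le\E\,\mm_{\psi,q}(T)\le C\,T^{q-1/2},
\]
and $\log\mm_{\psi,q}(T)/\log T\to q-\frac12$ almost surely. For $0<q<3/2$ the lower bound still holds, and $\E\,\mm_{\psi,q}(T)\le CT^{2q/3}$.
\end{thm}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The mean square displacement is at least $T^{3/2-o(1)}$, whatever the strength of the disorder. All moments of order $q>\frac12$ are unbounded.
\item The exponent has a simple explanation. A packet $\sin(\pi x_1)\Theta(x)$ of width $1/\eta$ in the direction $x_1$ couples to the scatterers with amplitude $\eta$. The golden rule predicts a lifetime $\eta^{-2}$, and such packets carry a fraction $\eta$ of the initial state. The work lies in justifying this rule when the disorder is not small.
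\item For the sharp cutoff $g=1_I$, the moments of order $q\ge2$ are typically infinite at all times (Remark \ref{infinite}). This is why we allow smooth $g$, and why we also bound $\mathcal P_\psi$.
\item We do not prove a matching upper bound for compactly supported distributions, and we do not determine the exponent for $q<3/2$. For densities that are merely bounded we obtain \eqref{exponent} only for almost every translate.
\end{enumerate}
\end{remarks}

Several ideas come from earlier work. The factor $\sin(\pi x_1)$ is from \cite{HKK}, and the averaging of Cauchy variables goes back to Lloyd \cite{Lloyd}. Duerinckx and Shirley \cite{DS} introduced Mourre theory on the probability space to study averaged dynamics at weak disorder. Our commutator estimate is in that spirit, but it is not perturbative. It uses positive commutators $i[F(-i\partial_v),v]$ as in \cite{Kato}, and arguments from L\"owner's theory in several variables \cite{AMY}. The upper bound compares the system with a resistor network, in the manner of B\"uttiker's probes \cite{Bu}.

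\section{The ingredients in the proofs}

This section treats the $\Gamma$-matrix (section \ref{s:gamma}), the averaged resolvent (section \ref{s:avg}), wave packets vanishing on the lattice (section \ref{s:dark}), and weighted estimates (section \ref{s:ct}). We write $H=H_\omega$ and $z=E+i\eps$, where $0<\eps\le1$ and $E$ lies in a fixed compact set. Inner products are linear in the second argument. After shrinking $I$, we may assume $\bar I\subset(\pi^2,\infty)$.

\subsection{The $\Gamma$-matrix}\label{s:gamma}
Let $r_n(z,p)=(|p+2\pi n|^2-z)^{-1}$. Since $M(z)-M(z')=(z-z')\gamma(\bar z')^*\gamma(z)$, the convolution operator $M(z)$ has the symbol
\begin{equation}\label{symbol}
m(z,p)=m(-1,p)+\sum_{n\in\Z^3}\big(r_n(z,p)-r_n(-1,p)\big),
\end{equation}
where $m(-1,\cdot)$ is real and analytic. Hence $\Ip m=\eps\sum_n|r_n|^2\gtrsim\eps(1+|m|^2)$. It follows that $A(z):=-M(z)^{-1}$ is a symmetric convolution operator with exponentially decaying kernel, and
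\begin{equation}\label{A}
\Ip A\gtrsim\eps,\qquad\|A\|\lesssim\eps^{-1},\qquad \Gamma^{-1}=A-A(\omega+A)^{-1}A .
\end{equation}
For the last identity, note that $\Gamma\xi=b$ means $\xi=\omega\phi$ with $\phi=M\xi+b$. The operators $\Gamma^{-1}$ and $(\omega+A)^{-1}$ are also defined when $\Ip\omega_n\ge0$, with norms $O(\eps^{-1})$. They are strongly continuous under pointwise convergence of nonzero couplings, because finitely supported vectors form a core.

By \cite[Theorem III.1.1.2]{AGHH}, the domain of $H$ consists of the functions $u=u_0+\gamma(z)\xi$ with $u_0\in H^2(\R^3)$ and $\Gamma\xi=u_0|_{\Z^3}$, and $(H-z)u=(-\Delta-z)u_0$. We use three consequences. First, $Hu=-\Delta u$ away from $\Z^3$. Second, every $u\in H^2$ vanishing on $\Z^3$ lies in the domain, and $Hu=-\Delta u$. Third, if $w$ is a smooth bounded function with bounded derivatives that is constant on each ball $|x-n|<\frac14$, then $w$ preserves the domain and $[H,w]=-2\nabla w\cdot\nabla-\Delta w$.

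\subsection{The averaged resolvent}\label{s:avg}
The lower bounds are governed by
\[
W(\eps)=\sup_{E\in\bar I}\big\|\E\,(\omega+A(E+i\eps))^{-1}\big\|_{\ell^2\to\ell^2}.
\]
The trivial bound is $W\lesssim\eps^{-1}$. Wegner's estimate controls the diagonal entries of the averaged resolvent, but we need its norm. The following theorem is the main technical result.

\begin{thm}\label{wegner}
\leavevmode
\begin{enumerate}
\item Under Assumption 2, $W(\eps)\le C_\delta\,\eps^{-\delta}$ for every $\delta>0$.
\item $W$ is bounded if the $\omega_n$ are iid Cauchy variables. It is also bounded if $\omega_n=\omega_n^0+\lambda$, where $\lambda$ is a standard Cauchy variable independent of the real sequence $\omega^0$.
\end{enumerate}
\end{thm}

Part (1) is proved in Appendices \ref{appA} and \ref{appB}. For part (2), the resolvent is a bounded holomorphic function of each Cauchy variable in the upper half-plane. By Poisson's formula and strong continuity, averaging replaces a Cauchy variable of center $a$ and width $b$ by $a+ib$. The resulting resolvent has norm at most $1/b$.

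\subsection{Wave packets vanishing on the lattice}\label{s:dark}
Let $D$ be multiplication by $\sqrt2\sin(\pi x_1)$, and let $h=\pi^2-\Delta$, with symbol $h(p)=\pi^2+|p|^2$. Write $p=(\eta,k)\in\R\times\R^2$. If $\widehat\Theta$ has compact support, then $D\Theta\in H^2$ vanishes on $\Z^3$, so
\[
HD\Theta=Dh\Theta-2\sqrt2\,\pi\cos(\pi x_1)\,\partial_1\Theta .
\]
Duhamel's formula gives
\begin{equation}\label{duhamel}
\|(e^{itH}D-De^{ith})\Theta\|\lesssim|t|\,\|\partial_1\Theta\| .
\end{equation}
This allows a lifetime $\eta^{-1}$. We now improve it to almost $\eta^{-2}$.

Choose a small closed disc $K\subset\R^2\setminus\{0\}$ and a small $\eta_*>0$ such that, for $p\in[-\eta_*,\eta_*]\times K$,
\begin{equation}\label{window}
h(p)\in I,\qquad \widehat{Df}(p)\ne0,\qquad |p+\pi e_1+2\pi n|^2\ne h(p)\quad\text{for }n\notin\{0,-e_1\}.
\end{equation}
This is possible. Indeed $\widehat{Df}(0,k)=\sqrt2\,\widehat\Psi_f(k)$ is a nonzero analytic function, and at $\eta=0$ the last condition excludes only a locally finite family of lines.

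\begin{prop}\label{life}
Let $\omega$ be stationary with $\omega_n\neq0$ almost surely. Let $T\ge1$, $t\in[T,2T]$ and $F(\lambda)=\bar g(\lambda)e^{it\lambda}$. If $\eta_0\le\eta_*$ and $\widehat\Theta$ is supported in $[-\eta_0,\eta_0]\times K$, then
\[
\E\|(F(H)D-DF(h))\Theta\|^2\lesssim\eta_0^2\,T\,(1+W(1/T))\,\|\Theta\|^2 .
\]
\end{prop}

\begin{proof}
The operator $D$ is isometric on the space of such $\Theta$. For bounded Borel $\phi$, the compression of $\E\,D\phi(H)D$ to this space commutes with lattice translations. Since the window $[-\eta_0,\eta_0]\times K$ injects into $\R^3/2\pi\Z^3$, the compression is a Fourier multiplier. It depends positively on $\phi$, so it has the form $\int\phi\,d\mu_p$ with probability measures $\mu_p$. Expanding the square, the left side equals
\[
(2\pi)^{-3}\int|\widehat\Theta(p)|^2\int|F(\lambda)-F(h(p))|^2\,d\mu_p(\lambda)\,dp .
\]
Put $\eps=1/T$. Because $g=1$ on $I$, the inner integral is at most a constant times
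\begin{equation}\label{loss}
\int\frac{(\lambda-h(p))^2}{(\lambda-h(p))^2+\eps^2}\,d\mu_p(\lambda)=1-\eps\Ip\int\frac{d\mu_p(\lambda)}{\lambda-h(p)-i\eps}.
\end{equation}
Let $r_\pm=(h(p)\pm2\pi\eta-z)^{-1}$ and $m=m(z,p+\pi e_1)$. By \eqref{res} and \eqref{A},
\begin{equation}\label{stieltjes}
\int\frac{d\mu_p(\lambda)}{\lambda-z}=\frac{r_++r_-}2-\frac{(r_+-r_-)^2}2\Big(\frac1m+\frac\theta{m^2}\Big),\qquad|\theta|\le W(\eps),
\end{equation}
where $\theta$ is the symbol of $\E(\omega+A)^{-1}$. By continuity in $E$, for almost every $p$ this holds for all $E\in\bar I$.

Take $E=h(p)$ and put $N=\eps^2+4\pi^2\eta^2$ and $\beta=2\eps/N$. Then $r_++r_-=i\beta$ and $r_+-r_-=4\pi\eta/N$. By \eqref{symbol} and \eqref{window}, $m=i\beta+O(1)$ and $|m|\ge\Ip m\ge\beta$. Hence the bracket in \eqref{stieltjes} equals $1/(i\beta)+O((1+W)/\beta^2)$. With the bracket replaced by $1/(i\beta)$, the right side of \eqref{stieltjes} is exactly $i/\eps$. Therefore
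\[
\Big|\int\frac{d\mu_p(\lambda)}{\lambda-z}-\frac i\eps\Big|\lesssim\frac{\eta^2(1+W)}{N^2\beta^2}=\frac{\eta^2(1+W)}{4\eps^2},
\]
and \eqref{loss} is $O(\eta^2(1+W)/\eps)$.
\end{proof}

\subsection{Estimates of Combes--Thomas type}\label{s:ct}
These are needed only for the upper bound.

\begin{lemma}\label{ct}
Let $s>0$. The following bounds are uniform in $\omega$.
\begin{enumerate}
\item If $\phi$ is supported in a fixed compact set, then $\|\langle x\rangle^s\phi(H)\langle x\rangle^{-s}\|\lesssim\|\phi\|_{C^j}$ for some $j=j(s)$.
\item If $u=R_\omega(z)f$ and $\eps$ is small, then $\|\langle x\rangle^s1_{|x|>2/\eps}u\|\lesssim\eps^{-s}\|1_{|x|>1/(2\eps)}u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth map $\varpi:\R^3\to\R^3$ such that $\varpi(x)-x$ is periodic and $\varpi(x)=n$ for $|x-n|<\frac14$. Let $w_0=\langle a\eps\varpi\rangle^s$ and $w=w_0/(1+\delta w_0)$. Then $|\nabla w|+|\Delta w|\lesssim a\eps w$, and these derivatives vanish near $\Z^3$. Interior elliptic regularity gives, for $u$ in the domain,
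\[
\eps\|wu\|\le\|(H-z)wu\|\le\|w(H-z)u\|+Ca\eps\big(\|wu\|+\|w(H-z)u\|\big).
\]
Take $a$ small and let $\delta\to0$. We obtain
\begin{equation}\label{weighted}
\|\langle\eps x\rangle^sR_\omega(E\pm i\eps)\langle\eps x\rangle^{-s}\|\lesssim\eps^{-1}.
\end{equation}
So $\|\langle x\rangle^sR_\omega(E\pm i\eps)\langle x\rangle^{-s}\|\lesssim\eps^{-s-1}$, and (1) follows from the Helffer--Sj\"ostrand formula.

For (2), let $\chi=\chi_0(\eps\varpi)$, where $\chi_0$ is smooth, vanishes for $|x|\le1$, and equals $1$ for $|x|\ge\frac32$. Then $(H-z)\chi u=[H,\chi]u$. This function is supported in $|x|<2/\eps$, and by elliptic regularity its norm is $O(\eps)\|1_{|x|>1/(2\eps)}u\|$. Now apply \eqref{weighted}.
\end{proof}

\section{Proof of the main theorem: Lower bounds}

\subsection{Arbitrary couplings}
We show that $\Psi_{\psi_t}$ obeys the free equation in two dimensions. Choose $\Phi_0$ with $\widehat\Phi_0\in C_c^\infty(K)$ and $\langle\Phi_0,\Psi_f\rangle=1$, and let $\Phi_t=e^{-it(\pi^2-\Delta_y)}\Phi_0$. We may assume that $\|\langle x\rangle^{q/2}\psi_t\|$ is finite. As $q>1$, the Cauchy--Schwarz inequality in $x_1$ gives
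\begin{equation}\label{trace}
\Big\|\langle y\rangle^{(q-1)/2}\int|\psi_t(x_1,y)|\,dx_1\Big\|_{L^2(\R^2)}\lesssim\|\langle x\rangle^{q/2}\psi_t\| .
\end{equation}
Let $\Theta_\ell(x)=a(x_1/\ell)\Phi_t(y)$, where $\hat a\in C_c^\infty(\R)$ and $a(0)=1$. Then $\|\partial_1\Theta_\ell\|=O(\ell^{-1/2})$. Choose $g_1\in C_c^\infty(I)$ with $g_1(h)\Theta_\ell=\Theta_\ell$ for all large $\ell$. By \eqref{duhamel} and Fourier inversion, $(1-g_1(H))D\Theta_\ell\to0$. Since $\bar g-1=(\bar g-1)(1-g_1)$, also $(\bar g(H)-1)D\Theta_\ell\to0$. Using \eqref{duhamel} again,
\[
\langle D\Theta_\ell,\psi_t\rangle-\langle De^{ith}\Theta_\ell,f\rangle\to0\qquad(\ell\to\infty).
\]
By \eqref{trace} and dominated convergence, the first term tends to $\sqrt2\langle\Phi_t,\Psi_{\psi_t}\rangle$. The function $e^{ith}\Theta_\ell$ tends to $\Phi_0(y)$ locally uniformly, so the second term tends to $\sqrt2\langle\Phi_0,\Psi_f\rangle$. Hence
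\begin{equation}\label{conserved}
\langle\Phi_t,\Psi_{\psi_t}\rangle=\langle\Phi_0,\Psi_f\rangle=1 .
\end{equation}
Since $0\notin K$, nonstationary phase gives $\|\langle y\rangle^{-(q-1)/2}\Phi_t\|\lesssim t^{-(q-1)/2}$. Together with \eqref{trace} and \eqref{conserved}, this proves part (1) of Theorem \ref{main}.

\begin{rem}\label{infinite}
Let $g=1_I$. The same argument applies to any $\widehat\Phi_0\in C_c^\infty$ whose support avoids the boundary of the annulus $\{\pi^2+|k|^2\in I\}$. If the second moment of $\psi_t$ is finite, it gives $\widehat\Psi_{\psi_t}=1_I(\pi^2+|k|^2)e^{-it(\pi^2+|k|^2)}\widehat\Psi_f$, and this function lies in $H^{1/2}$ by \eqref{trace}. That is impossible unless $\widehat\Psi_f$ vanishes on the boundary circles.
\end{rem}

\subsection{Random couplings}

\begin{lemma}\label{escape}
Let $\omega$ be as in Proposition \ref{life}. There is $c>0$ such that for large $T$, $T^{-1}\le\eta_0\le\eta_*$ and $t\in[T,2T]$,
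\[
\|1_{|x|>ct}\psi_t\|\ge c\sqrt{\eta_0}-Z_t,\qquad\text{where }Z_t\ge0\text{ and }\E Z_t^2\lesssim\eta_0^3\,T\,(1+W(1/T)).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(K)$ with $0\le\chi\le1$ and $\chi\ne0$. Let $\Pi$ be the Fourier multiplier $1_{|\eta|\le\eta_0}\chi(k)$. Define
\[
Y=\Pi\big(De^{-itH}g(H)-e^{-ith}D\big),\qquad Z_t=\|Yf\| .
\]
By \eqref{window}, $\|\Pi e^{-ith}Df\|^2\gtrsim\eta_0$. By nonstationary phase in $k$, only a fraction $o(1)$ of this mass lies in $|y|\le2ct$, if $c$ is small. The operator $D$ and the cutoff in $\eta$ commute with functions of $y$, and $\chi(k)$ has a rapidly decreasing kernel. Hence
\[
\|1_{|y|>2ct}\Pi D\psi_t\|\le\sqrt2\,\|1_{|y|>ct}\psi_t\|+O(t^{-2}).
\]
The first assertion follows from the triangle inequality.

Let $\widehat\Theta$ be the indicator function of $[-\eta_0,\eta_0]\times K$. By Parseval's identity on the torus, $\|Yf\|^2=\sum_n|\langle\Theta(\cdot-n),Yf\rangle|^2$. The operator $Y$ is covariant under lattice translations up to a sign, and the translates of $f$ have supports of bounded overlap. So stationarity gives
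\[
\E Z_t^2=\sum_n\E|\langle Y^*\Theta,f(\cdot+n)\rangle|^2\lesssim\E\|Y^*\Theta\|^2 .
\]
Now apply Proposition \ref{life} to $\Pi\Theta$, whose squared norm is $O(\eta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
Suppose that $W(\eps)\le C_\delta\eps^{-\delta}$ for all $\delta>0$. Take $T=2^j$ and $\eta_0=T^{-1/2-\delta}$. By Lemma \ref{escape} and Markov's inequality, the probability that $T^{-1}\int_T^{2T}Z_t^2dt>c^2\eta_0/4$ is $O(T^{-\delta})$. By the Borel--Cantelli lemma, almost surely for all large $j$,
\[
\frac1T\int_T^{2T}\|1_{|x|>ct}\psi_t\|^2dt\gtrsim T^{-1/2-\delta}.
\]
This gives $\mathcal P_\psi(cT'/2,T')\gtrsim T'^{-1/2-\delta}$ for all $T'\in[T,2T]$. As $\delta$ is arbitrary, part (2) follows from Theorem \ref{wegner}(1). For part (3), apply the same argument to the stationary sequence $\omega+\lambda$ of Theorem \ref{wegner}(2), and use Fubini's theorem.
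\end{proof}

This argument also gives \eqref{exponent} for Cauchy couplings. There $W$ is bounded, so we may take $\eta_0=c_1T^{-1/2}$ with $c_1$ small. Lemma \ref{escape} then gives $\E\|1_{|x|>ct}\psi_t\|^2\gtrsim t^{-1/2}$ for large $t$. This proves the lower bounds in Theorem \ref{sharp}.

\section{The upper bound for Cauchy couplings}

The variables $\alpha_n=1/\omega_n$ are again Cauchy, say with center $a_0$ and width $a_1$. Put $\alpha_*=a_0-ia_1$. We compare $H$ with the absorbing periodic system $\alpha_n\equiv\alpha_*$.

\begin{prop}\label{tail}
For each compact interval $J$ and all large $r$,
\[
\eps\int_J\E\|1_{|x|>r}R_\omega(E+i\eps)f\|^2dE\lesssim\min(1,\eps^{-1}r^{-3/2}).
\]
\end{prop}

\subsection{A Dirichlet principle}
Let $\alpha_n=\alpha_*$ on a set $S\subset\Z^3$, and let $\alpha_n$ be real elsewhere. On $L^2\oplus\ell^2$ consider
\[
\cG=\begin{pmatrix}R_0(z)+\gamma(z)\Gamma^{-1}\gamma(\bar z)^*&\gamma(z)\Gamma^{-1}\\ \Gamma^{-1}\gamma(\bar z)^*&\Gamma^{-1}\end{pmatrix}.
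\]
It has a symmetric kernel $\cG(a,b)$ on the disjoint union $\R^3\sqcup\Z^3$. Give this union the measure $\nu=\eps\,dx+a_1\sum_{n\in S}\delta_n$. Since $-\Ip\Gamma=\eps\gamma^*\gamma+a_11_S$, we have the Ward identity $\Ip\cG(n,n)=\int|\cG(a,n)|^2d\nu(a)$. For a real function $\varphi$ put
\[
\cE_S(\varphi)=\iint|\cG(a,b)|^2|\varphi(a)-\varphi(b)|^2d\nu(a)\,d\nu(b).
\]

\begin{lemma}\label{mesh}
If $n\in S$ and $\alpha_n$ is replaced by a Cauchy variable, then $\E\,\cE_{S\setminus\{n\}}(\varphi)\le\cE_S(\varphi)$.
\end{lemma}

\begin{proof}
Let $\mathsf g=\cG(n,n)$ and $P=\int_{a\ne n}|\cG(a,n)|^2d\nu=\Ip\mathsf g-a_1|\mathsf g|^2>0$. The new kernel is
\[
\cG'(a,b)=\cG(a,b)-\tau\,\cG(a,n)\cG(n,b),\qquad\tau=\frac{\alpha_n-\alpha_*}{1+(\alpha_n-\alpha_*)\mathsf g}.
\]
The function $\tau$ is bounded and holomorphic for $\Ip\alpha_n<0$, and it vanishes at $\alpha_*$. So $\E\tau=0$. The Ward identity for $\cG'$ reads $\Ip(\mathsf g-\tau\mathsf g^2)=|1-\tau\mathsf g|^2P$. Averaging it gives $\E|\tau|^2=a_1/P$. Thus
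\[
\E|\cG'(a,b)|^2=|\cG(a,b)|^2+\frac{a_1}P|\cG(a,n)|^2|\cG(b,n)|^2 .
\]
Let $\pi_n$ be the probability measure $P^{-1}|\cG(a,n)|^2d\nu(a)$ on $a\ne n$. The second term contributes
\[
2a_1P\operatorname{Var}_{\pi_n}(\varphi)\le2a_1P\int|\varphi-\varphi(n)|^2d\pi_n .
\]
The right side is exactly the part of $\cE_S(\varphi)$ in which $a=n$ or $b=n$.
\end{proof}

Remove the sites from $S=\Z^3$ one at a time. By strong continuity and Fatou's lemma, $\E\,\cE_\emptyset(\varphi)\le\cE_{\Z^3}(\varphi)$.

Take $\varphi(x)=\varphi_1(x/r)$, where $\varphi_1$ is smooth, equals $1$ for $|x|\le\frac14$, and vanishes for $|x|\ge\frac12$. Let $G_\omega$ be the kernel of $R_\omega(z)$ and $C_0$ the unit cube. By stationarity,
\[
\E\,\cE_\emptyset(\varphi)\gtrsim r^3\eps^2\,\E\int_{C_0}dx'\int_{|x-x'|>r}|G_\omega(x,x')|^2dx .
\]
On the other hand,
\[
\sum_n|\varphi(a+n)-\varphi(b+n)|^2\lesssim r^3\min\Big(1,\frac{|a-b|^2}{r^2}\Big)\lesssim r^6\int_{|\kappa|\le1/r}|e^{i\kappa\cdot(a-b)}-1|^2d\kappa .
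\]
Let $\mathcal K(p)$ be the Bloch fiber of $\nu^{1/2}\cG\nu^{1/2}$ for $S=\Z^3$. We write it in the basis formed by the plane waves $e^{i(p+2\pi n)\cdot x}$ and the site vector $e_*$. Conjugation by $e^{i\kappa\cdot x}$ shifts $p$ by $\kappa$. Thus the bound $\eps^{-1}r^{-3/2}$ in Proposition \ref{tail} follows from the Cauchy--Schwarz inequality in $x'$ and from the estimate
\begin{equation}\label{holder}
\int_JdE\int_{[-\pi,\pi]^3}\|\mathcal K(p+\kappa)-\mathcal K(p)\|_{HS}^2\,dp\lesssim|\kappa|^{3/2}\qquad\text{for small }|\kappa| .
\end{equation}
The bound $1$ follows from the spectral theorem.

\subsection{The absorbing periodic system}
We prove \eqref{holder}. The fiber of $\cG$ is
\[
\operatorname{diag}((r_n),0)+(\alpha_*-m)^{-1}((r_n),1)((r_n),1)^{\mathsf T}.
\]
Let $\lambda_n=|p+2\pi n|^2$. Choose a finite set $\mathcal N$ such that $\lambda_n-E\ge1+|n|^2$ for $n\notin\mathcal N$ and all relevant $p,E$. Write $m=\sum_{n\in\mathcal N}r_n+m_\infty$. Then $m_\infty$ has bounded derivatives in $p$, and $\Ip m_\infty\ge0$. The block of the fiber indexed by $\mathcal N\cup\{*\}$ is $\mathsf L^{-1}$, where
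\[
\mathsf L=\begin{pmatrix}\operatorname{diag}(\lambda_n-z)&-\mathbf 1\\-\mathbf 1^{\mathsf T}&\alpha_*-m_\infty\end{pmatrix},\qquad-\Ip\mathsf L\ge\mathsf N:=\operatorname{diag}(\eps,\dots,\eps,a_1).
\]
Put $\mathcal K_0=\mathsf N^{1/2}\mathsf L^{-1}\mathsf N^{1/2}$ and $\rho=\|\Ip\mathsf L^{-1}\|$. Both $(\mathsf L^{-1})^*\mathsf N\mathsf L^{-1}$ and $\mathsf L^{-1}\mathsf N(\mathsf L^{-1})^*$ are at most $\Ip\mathsf L^{-1}$. Hence $\|\mathcal K_0\|\le1$ and $\|\nabla_p\mathcal K_0\|\lesssim\rho$.

We have $\mathcal K=\eps\operatorname{diag}(r_n)_{n\notin\mathcal N}+\mathcal J\mathcal K_0\mathcal J^{\mathsf T}$, where $\mathcal Je_n=e_n$ for $n\in\mathcal N$ and $\mathcal Je_*=e_*+\sqrt{\eps/a_1}\sum_{n\notin\mathcal N}r_ne_n$. The diagonal term and $\mathcal J$ are bounded and Lipschitz in $p$ in the Hilbert--Schmidt norm. So it suffices to prove \eqref{holder} for $\mathcal K_0$.

We need two facts about $\rho$. First, the diagonal entries of $\mathsf L^{-1}$ are Herglotz functions of $z$, uniformly bounded at $z=i$. Therefore $\int_J\rho\,dE\lesssim1$.

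Second, let $d(p)$ be the minimum of $1$ and the numbers $|\lambda_n-\lambda_{n'}|$ for distinct $n,n'\in\mathcal N$. We claim that $\rho\lesssim d^{-2}$. Let $\mathsf Lu$ be a unit vector. Taking imaginary parts gives $a_1|u_*|^2\le\|u\|$. All but at most one $n\in\mathcal N$ satisfy $|\lambda_n-z|\ge d/2$, and for these $|u_n|\le2(1+|u_*|)/d$. The last row of $\mathsf L$ determines the remaining component. So $\|u\|\lesssim(1+\|u\|^{1/2})/d$, which proves the claim.

These facts give
\[
\int_J\|\mathcal K_0(p+\kappa)-\mathcal K_0(p)\|^2dE\lesssim
\begin{cases}|\kappa|&\text{for all }p,\\ |\kappa|^2d(p)^{-2}&\text{if }d(p)\ge|\kappa|^{1/2}.\end{cases}
\]
The differences $\lambda_n-\lambda_{n'}$ are nonconstant affine functions of $p$, so $\{d\le s\}$ has measure $O(s)$. Integration over $p$ gives \eqref{holder}, and Proposition \ref{tail} is proved.

\subsection{Proof of Theorem \ref{sharp}}
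Let $\eps=1/(2T)$. By Plancherel's theorem \cite[Theorem 2.2]{HKK},
\[
\mm_{\psi,q}(T)=\frac\eps\pi\int_\R\|\langle x\rangle^{q/2}g(H)R_\omega(E+i\eps)f\|^2dE .
\]
Let $J$ contain the $1$-neighborhood of $\operatorname{supp}g$. Lemma \ref{ct}(1), applied to $g(\lambda)/(\lambda-z)$, shows that the energies outside $J$ contribute $O(\eps)$. For $E\in J$, it allows us to drop $g(H)$. By Lemma \ref{ct}(2) and Proposition \ref{tail},
\[
\E\,\mm_{\psi,q}(T)\lesssim\sum_{1\le2^j\le8T}2^{jq}\min(1,T2^{-3j/2})+T^qT^{-1/2}.
\]
This is $O(T^{q-1/2})$ for $q>3/2$, and $O(T^{2q/3})$ for $q<3/2$. Finally, $\mm_{\psi,q}(T)\le2\mm_{\psi,q}(2^{j+1})$ for $2^j\le T\le2^{j+1}$. So the almost sure upper bound follows from Markov's inequality and the Borel--Cantelli lemma. \qed

\appendix

\section{Proof of the bound on the averaged resolvent}\label{appA}

We prove Theorem \ref{wegner}(1). The idea is to conjugate $\omega+A$ by an operator that acts on the probability space and fixes the constants. This does not change the averaged resolvent, but it can make the operator more dissipative. Section \ref{s:mourre} states the required commutator estimate, section \ref{s:conj} deduces the theorem from it, and section \ref{s:dual} proves it. In this appendix $x$ denotes a lattice site.

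\subsection{A positive commutator estimate}\label{s:mourre}
Let $e=\sqrt{h_0}$ and $J=\{e>0\}$. Let $\mathcal F=\bigotimes_{x\in\Z^3}L^2(\R)$ be the infinite tensor product with reference vector $\vac=\bigotimes e$. Denote the $x$-th variable by $V_x$, and put $\kk_x=-i\partial/\partial V_x$. Multiplication by $\vac$ embeds $L^2(\mathbb P)$ in $\mathcal F$ and turns $\omega_x$ into $V_x$. For $N\ge1$ define
\[
\sigma_N(k)=(1+k^2/N^2)^{-1},\qquad\|F\|_{\pm,N,x}=\|\sigma_N(\kk_x)^{\mp1/2}F\| .
\]
We omit $N$ when $N=1$, and we omit $x$ on the single-site space. For $w=(w_x)\in\ell^2(\Z^3;\mathcal F)$ put $(Vw)_x=V_xw_x$ and $\tn w^2=\sum_x\|w_x\|^2_{-,x}$.

Fix $\delta>0$, and let $L=\eps^{-\delta}$ and $B_L=\{x\in\Z^3:|x|\le L\}$. A \emph{gate} is a bounded self-adjoint operator $X$ acting on the variables in $B_L$, with $X\vac=0$. Let $\|X\|_*$ be the least constant that bounds, for all $x$, the operator $X$ in the norms $\|\cdot\|$ and $\|\cdot\|_{\pm,x}$, and the commutator $[X,V_x]$ as a map from $\|\cdot\|_{-,x}$ to $\|\cdot\|_{+,x}$. With $X^{(n)}$ the translate of $X$ by $n$, define
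\[
\Phi_X(w)=\sum_{n,x}\langle w_x,i[X^{(n)},V_x]w_x\rangle .
\]

\begin{prop}\label{mourre}
For small $\eps$ and every $E\in\bar I$, there is a gate $X$ with $\|X\|_*\le L^{40}$ such that
\[
\tn w^2\le\Phi_X(w)+L^{40}\big(\|(A+V)w\|^2+\eps\|w\|^2\big)
\]
whenever $w,Vw\in\ell^2(\Z^3;\mathcal F)$.
\end{prop}

\subsection{Proof of Theorem \ref{wegner}(1)}\label{s:conj}
Let $v\in\ell^2(\Z^3)$ be finitely supported, and identify it with $v\otimes\vac$. Let $u=(A+V)^{-1}v$. Put $\beta_x=\beta(x/\ell)$, where $\beta\in C_c^\infty(\R^3)$ equals $1$ near $0$ and $0\le\beta\le1$. Below, $o(1)$ refers to $\ell\to\infty$ at fixed $\eps$. Define
\[
\mathcal X=\sum_n\beta_n^2X^{(n)},\qquad w=e^{-s\mathcal X}u,\qquad s>0 .
\]
The operator $e^{-s\mathcal X}$ is bounded and self-adjoint. It commutes with $A$ and fixes $v$. Hence $\langle w,v\rangle=\langle u,v\rangle$ and $\E u_x=\langle\vac,w_x\rangle$, and
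\begin{equation}\label{conj}
(A+V)w=v+Bw,\qquad B_x=-\sum_{k\ge1}\frac{(-s)^k}{k!}\operatorname{ad}_{\mathcal X}^k(V_x).
\end{equation}
We count nested commutators as in \cite{Rob}. At the $j$-th step, at most $CjL^3$ translates of $X$ meet the variables already involved. The innermost translate lies within distance $L$ of $x$. So, as a map from $\|\cdot\|_{-,x}$ to $\|\cdot\|_{+,x}$,
\[
\|\operatorname{ad}^k_{\mathcal X}(V_x)\|\le k!\,a^k\,(\beta_x^2+o(1)),\qquad a=CL^{43},
\]
where $o(1)$ is uniform in $k$ and $x$.

Let $sa\le\frac12$. Pair \eqref{conj} with $w$, take imaginary parts, and use $\Ip A\gtrsim\eps$. The term $k=1$ produces $\Phi_X$, and we get
\[
c\eps\|w\|^2+s\,\Phi_X(\beta w)\le|\langle u,v\rangle|+Cs^2a^2\tn{\beta w}^2+o(1)\|w\|^2 .
\]
Since $\|[A,\beta]\|=o(1)$, equation \eqref{conj} also gives
\[
\|(A+V)\beta w\|^2\le C\|v\|^2+Cs^2a^2\tn{\beta w}^2+o(1)\|w\|^2 .
\]
Insert both bounds into Proposition \ref{mourre} for $\beta w$, and take $s=c_1a^{-2}$ with $c_1$ small. For large $\ell$, the terms containing $\|w\|^2$ have a negative total coefficient, and the terms containing $\tn{\beta w}^2$ can be absorbed. Thus
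\[
\tn{\beta w}^2\lesssim a^2\big(|\langle u,v\rangle|+\|v\|^2\big).
\]
As $e\in H^1(\R)$, we have $\|\beta\,\E u\|\lesssim\tn{\beta w}$. Also $|\langle u,v\rangle|\le\|\beta\,\E u\|\,\|v\|$ for large $\ell$. Letting $\ell\to\infty$ gives $\|\E u\|\lesssim a^2\|v\|\lesssim\eps^{-86\delta}\|v\|$. Since $\delta$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Proposition \ref{mourre}}\label{s:dual}
Suppose that the proposition fails along a sequence with $\eps\to0$ and $E\to E_0\in\bar I$. From now on $o(1)$ refers to this sequence. We shall construct a nonzero function of the kind excluded by Lemma \ref{rigid}. Let $\zeta,\zeta',\delta_0$ be given by that lemma.

\smallskip\noindent\emph{Step 1. A state with almost no flux.}
The gates with $\|X\|_*\le L^{40}$ form a convex, symmetric set that is compact in the weak operator topology, and $\Phi_X(w)$ is affine and continuous in $X$. Convex combinations of the quadratic forms in $w$ are realized by direct sums. By the minimax theorem \cite{Sion}, there is $w\in\ell^2(\Z^3;\mathcal F\otimes\CC^j)$, for some $j$, such that $\tn w=1$ and
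\[
|\Phi_X(w)|\le2L^{-40}\|X\|_*\ \text{ for all gates},\qquad\|(A+V)w\|^2+\eps\|w\|^2\le2L^{-40}.
\]
Let $\tau_n$ be the unitary shift of the variables, and put $f_x=(\tau_{-n}w_{x+n})_{n\in\Z^3}$. Then $\|f_x\|_{-,x}=1$ for every $x$, and
\begin{equation}\label{flux}
\Big|\sum_x\langle f_x,i[X,V_x]f_x\rangle\Big|=|\Phi_X(w)|\le2L^{-40}\|X\|_* .
\end{equation}
Convolving $(A+V)w$ with $\zeta$ gives
\begin{equation}\label{local}
\Big\|\sum_{x\in B_L}\big((A\zeta)_x+\zeta_xV_x\big)f_x\Big\|=o(1).
\end{equation}
Here the terms with $|x|>L$ were dropped. This is allowed because $\zeta$ and $A\zeta$ decrease rapidly, uniformly along the sequence, while $\|f_x\|+\|V_xf_x\|\lesssim\eps^{-2}$ by \eqref{A}.

\smallskip\noindent\emph{Step 2. Single-site operators.}
On $L^2(\R)$ let $Q=1-|e\rangle\langle e|$ and $Y_N=N\arctan(\kk/N)$. Then $i[Y_N,V]=\sigma_N(\kk)$. Let $\chi_N=\chi(Ne)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
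\[
\kappa_N=\chi_N\sigma_N(\kk)\chi_N,\qquad K_N=1-Q(1-\kappa_N)Q .
\]
Since $e$ is Lipschitz, multiplication by $\chi_N$ or $V\chi_N$ is uniformly bounded in the norms $\|\cdot\|_{\pm,N}$. For $\phi\in\{e,Ve\}$, the functions $\chi_N\phi$ are uniformly Lipschitz, and so are the functions $(1-\chi_N^2)\phi=O(1/N)$. Taking Fourier transforms, we find
\begin{equation}\label{phi}
\|Y_N\phi\|_{+,N}\lesssim1,\qquad\|(1-\kappa_N)\phi\|_{+,N}\lesssim1/N .
\end{equation}
The operator $K_N$ is compact, $0\le K_N\le1$, $K_Ne=e$, and its range consists of functions supported in $J$. By \eqref{phi} and the inequality $|\sigma_N'|\le\sigma_N/N$, as maps from $\|\cdot\|_{-,N}$ to $\|\cdot\|_{+,N}$,
\begin{equation}\label{K}
K_N,\ K_NV=O(1),\qquad K_N-\kappa_N,\ [K_N,V]=O(1/N).
\end{equation}

\smallskip\noindent\emph{Step 3. Regularity.}
Let $1\le N\le L^{10}$ and $x\in B_L$. The gates used in this step have $\|X\|_*\lesssim N^2$, so the right side of \eqref{flux} is $O(1/N)$ and also $o(1)$.

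First take $X=QY_NQ$ in the variable $V_x$. Let $c=\langle e,f_x\rangle$ and $c'=\langle Ve,f_x\rangle$ be the partial inner products in that variable, and put $b=\|c\|+\|c'\|\lesssim1$. Since $QVf_x=VQf_x+cVe-c'e$,
\[
\langle f_x,i[X,V_x]f_x\rangle=\|Qf_x\|_{-,N,x}^2-2\Ip\langle Qf_x,Y_N(cVe-c'e)\rangle .
\]
By \eqref{flux} and \eqref{phi}, $\|Qf_x\|_{-,N,x}\lesssim b+o(1)$. Therefore
\begin{equation}\label{L2}
\|f_x\|_{-,N,x}\lesssim1 .
\end{equation}
For $N=1$ we also get $1=\|f_x\|_{-,x}\lesssim b+o(1)$. So, along a subsequence, there is $\phi\in\{e,Ve\}$ such that the partial inner product $c=\langle\phi,f_0\rangle$ in $V_0$ satisfies $\|c\|\ge c_0>0$.

Next let $x\ne0$, and let $X$ be the product of $Y_1$ in the variable $V_0$ and $1-K_N$ in the variable $V_x$. In \eqref{flux}, the term at the site $x$ is $O(1/N)$ by \eqref{K} and \eqref{L2}. The term at the site $0$ is $\langle f_0,\sigma_1(\kk_0)(1-K_{N,x})f_0\rangle$. Hence
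\begin{equation}\label{tight}
\langle c,(1-K_{N,x})c\rangle\lesssim1/N\qquad(x\in B_L\setminus\{0\}).
\end{equation}

\smallskip\noindent\emph{Step 4. Smoothing.}
Take $N=L^{10}$, and put $\mathbf K=\prod_{x\in B_L}K_{N,x}$ and $\tilde f_x=\mathbf Kf_x$. By \eqref{K} and \eqref{L2}, for $x\in B_L$,
\[
\|\tilde f_x\|\lesssim1,\qquad\|[\mathbf K,V_x]f_x\|\lesssim1/N .
\]
If $X$ is any bounded self-adjoint operator on the variables in $B_L$ with $X\vac=0$, then $\mathbf KX\mathbf K$ is a gate with $\|\mathbf KX\mathbf K\|_*\lesssim N^2\|X\|$. So \eqref{flux} and \eqref{local} give
\begin{equation}\label{smooth}
\sum_{x\in B_L}\langle\tilde f_x,i[X,V_x]\tilde f_x\rangle=o(1)\|X\|,\qquad\Big\|\sum_{x\in B_L}(\zeta'_x+\zeta_xV_x)\tilde f_x\Big\|=o(1).
\end{equation}
By \eqref{phi}, \eqref{K}, \eqref{L2} and \eqref{tight}, the vector $\tilde c=\langle\phi,\tilde f_0\rangle$ satisfies $\|\tilde c-c\|=o(1)$. Each $\tilde f_x$ is supported in $J^{B_L}$. Dividing by $\prod_{x\in B_L}e(V_x)$, we regard it as a Hilbert space valued function, square integrable for the law of $(\omega_x)_{x\in B_L}$.

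\smallskip\noindent\emph{Step 5. Reduction to finitely many variables.}
Let $\Lambda$ be a large fixed ball about $0$, and let $O=B_L\setminus\Lambda$. We replace the variables in $O$ by one collective variable. For $x\in O$ put $N_x=|x|^4$ and $b_x=|x|^{-8}$, and put $b_x=0$ elsewhere. Let $\mathcal A$ be the event that $e(V_x)\ge1/N_x$ for all $x\in O$. On $\mathcal A$, for $|\tau|\le1$,
\begin{equation}\label{ratio}
\prod_{x\in O}\frac{e(V_x+\tau b_x)}{e(V_x)}=1+O\Big(\sum_{x\in O}b_xN_x\Big).
\end{equation}
Define $(\iota F)(\tau,V)=1_{\mathcal A}(V)F(V+\tau b)$. We view $\iota F$ as a function of
\[
t=((V_x)_{x\in\Lambda},\tau)\in U=J^\Lambda\times(-1,1),
\]
with values in a Hilbert space that contains all the other variables. We write $t_\infty=\tau$, and give $U$ the probability measure $d\mu=\frac12d\tau\prod_{x\in\Lambda}h_0(V_x)dV_x$. By \eqref{ratio}, $\iota$ is uniformly bounded. Moreover $\iota V_x=(V_x+\tau b_x)\iota$, and $\iota1$ does not depend on $t$. Set
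\[
F^\eps_x=\iota\tilde f_x\quad(x\in\Lambda),\qquad F^\eps_\infty=\big(\sqrt{b_x}\,\iota\tilde f_x\big)_{x\in O}.
\]
These functions are bounded in $L^2(\mu)$. Let $\tilde X$ be a self-adjoint operator of finite rank on $L^2(\mu)$ with $\tilde X1=0$. Applying \eqref{smooth} to $X=\iota^*\tilde X\iota$ gives
\begin{gather*}
\sum_{j\in\Lambda\cup\{\infty\}}\langle F^\eps_j,i[\tilde X,t_j]F^\eps_j\rangle=o(1),\\
\Big\|\sum_{x\in\Lambda}(\zeta'_x+\zeta_xt_x)F^\eps_x+(C^\eps_0+t_\infty C^\eps_1)F^\eps_\infty\Big\|=o(1).
\end{gather*}
Here the operators $C_i^\eps$ do not depend on $t$, and $\|C_i^\eps\|^2\lesssim\sum_{x\notin\Lambda}(|\zeta_x|+|\zeta'_x|)^2/b_x$. So $\|C^\eps_i\|\le\delta_0$ if $\Lambda$ is large.

Now take the ultraproduct of the Hilbert spaces along a free ultrafilter. The maps $\varphi\mapsto\int\varphi F_j^\eps d\mu$ on $L^2(\mu)$ have bounded Hilbert--Schmidt norms. So their limits are Hilbert--Schmidt, and are given by functions $F_j\in L^2(\mu)$ with values in separable subspaces. The second relation above passes to the limit and becomes \eqref{E}. By polarization, the first relation says that the kernel $\sum_j(t_j-t'_j)\langle F_j(t'),F_j(t)\rangle$ annihilates all products of two functions of mean zero. This is \eqref{Z}. By Lemma \ref{rigid}, $F_0=0$.

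\smallskip\noindent\emph{Step 6. The limit is not zero.}
Let $\hat c=\prod_{x\in O}K_{N_x,x}\,\tilde c$. By \eqref{tight} and \eqref{K}, in the representation $\mathcal F$,
\[
\|\tilde c-\hat c\|^2\lesssim\sum_{x\in O}N_x^{-1}+o(1),\qquad\|1_{\mathcal A^c}\hat c\|\lesssim\sum_{x\in O}N_x^{-1},\qquad\|\kk_x\hat c\|\lesssim N_x .
\]
The sums $\sum_{O} N_x^{-1}$ and $\sum_{O} b_xN_x$ are small when $\Lambda$ is large, uniformly in $L$. Together with \eqref{ratio}, this shows that $\|(\iota\tilde c)(\tau)-\tilde c\|\le c_0/4$ for all $|\tau|\le1$, if $\Lambda$ is large and $\eps$ is small.

With $\Lambda$ now fixed, \eqref{tight} provides a fixed $N$ such that $K_\Lambda=\prod_{x\in\Lambda\setminus\{0\}}K_{N,x}$ satisfies $\|(1-K_\Lambda)\tilde c\|\le c_0/4$. Consider the operator that averages over $\tau$, takes the inner product with $\phi$ in $V_0$, and applies $K_\Lambda$. It is a fixed compact operator on $L^2(\mu)$, and it maps $F_0^\eps$ to a vector of norm at least $c_0/3$. Approximating it by operators of finite rank shows that $F_0\ne0$. This contradiction proves the proposition. \qed

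\section{A rigidity lemma}\label{appB}

We keep the notation $J=\{h_0>0\}$. This is a bounded open set.

\begin{lemma}\label{rigid}
Let $E_0>\pi^2$. There are $\delta_0>0$ and rapidly decreasing sequences $\zeta,\zeta'$ on $\Z^3$ with the following two properties. First, $A(z)\zeta\to\zeta'$ in the space of rapidly decreasing sequences as $z\to E_0$ with $\Ip z>0$.

Second, let $\Lambda\ni0$ be finite and let $U=J^\Lambda\times(-1,1)$, with coordinates $t=(t_j)_{j\in\Lambda\cup\{\infty\}}$. Let $F_j\in L^2_{\rm loc}(U)$ take values in separable Hilbert spaces. Suppose that, almost everywhere,
\begin{gather}
\sum_j(t_j-t'_j)\langle F_j(t'),F_j(t)\rangle=\xi(t)+\xi'(t'),\label{Z}\\
\sum_{x\in\Lambda}(\zeta'_x+\zeta_xt_x)F_x(t)+(C_0+t_\infty C_1)F_\infty(t)=0,\label{E}
\end{gather}
for some scalar functions $\xi,\xi'$ and operators with $\|C_0\|,\|C_1\|\le\delta_0$. Then $F_0=0$.
\end{lemma}

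We use Siciak's cross theorem \cite{Sic,JP} in the following form. Let $\Omega\subset\CC$ be a bounded regular domain and $\mathcal I\subset\Omega$ a compact interval. Let $\varpi$ be the continuous function that is harmonic on $\Omega\setminus\mathcal I$, equals $0$ on $\mathcal I$, and equals $1$ on $\partial\Omega$. Then every separately holomorphic function on $(\Omega\times\mathcal I)\cup(\mathcal I\times\Omega)$ extends holomorphically to $\{(s,\tau):\varpi(s)+\varpi(\tau)<1\}$.

\begin{proof}
\emph{1. Choice of $\zeta$.} Let $\mathcal U$ be the set of $p$ at which $m(E_0,p)$ has no pole and no zero. The real analytic function $m(E_0,\cdot)$ blows up at the poles, so it is nowhere locally constant. Hence $\mathcal U$ has full measure, and the image of Lebesgue measure under $1/m(E_0,\cdot)$ is absolutely continuous.

Choose $k$ with $\pi^2+|k|^2=E_0$ such that exactly two of the $r_n$ are singular at $(\pi,k)$. This excludes only finitely many $k$. At a nearby point $(\pi+\eta,k')$,
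\[
m=(a+2\pi\eta)^{-1}+(a-2\pi\eta)^{-1}+O(1),\qquad a=\pi^2+\eta^2+|k'|^2-E_0 .
\]
As $a$ runs through $(-2\pi\eta,2\pi\eta)$, with $\eta>0$ small, $m$ takes every real value. So the image measure gives positive mass to $J$. By Fatou's theorem, there is $v_0\in J$ such that
\[
G(\eta)=(2\pi)^{-3}\int_{[-\pi,\pi]^3}\frac{dp}{v_0+i\eta-1/m(E_0,p)}
\]
has a finite nonreal limit $G_*$ as $\eta\downarrow0$. Put $\delta_*=|\Ip G_*|/2$. The set $\Delta=\{s:|1/s+G_*|\le\delta_*\}$ is a compact disc disjoint from $\R$.

Fix $r<\frac15$ with $[v_0-5r,v_0+5r]\subset J$. Let $\mathcal I=[-r,r]$. Let $\Omega$ be a large disc about $0$ that contains $\Delta$, with the real points $|s|\ge2r$ removed. Fix $\eta<\frac12$ so small that $|G(\eta)-G_*|\le\delta_*/4$ and $\varpi(\tau)+\max_\Delta\varpi<1$ for $|\tau|\le2\eta$. Define
\[
\hat\zeta=\frac{\chi}{v_0+i\eta-1/m(E_0,\cdot)},\qquad\hat\zeta'=-\frac{\hat\zeta}{m(E_0,\cdot)},
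\]
where $\chi\in C_c^\infty(\mathcal U)$ is close to $1$ in $L^2$. The convergence $A(z)\zeta\to\zeta'$ is clear. We can arrange that
\begin{equation}\label{zeta}
|\zeta_0-G_*|\le\delta_*/2,\qquad\|\zeta'+(v_0+i\eta)\zeta-1_{\{0\}}\|_{\ell^2}\le\eta\delta_*/12 .
\end{equation}
Finally choose $\delta_0\le\eta\delta_*/36$, and $0<r'\le\min(r,\eta/2)$ with $2r'\|\zeta\|_{\ell^2}\le\eta\delta_*/12$.

\smallskip\noindent\emph{2. Continuation along lines.} Let $U_1\subset\R$ be open. Suppose that $F\in L^2_{\rm loc}(U_1)$ satisfies the one-variable version of \eqref{Z} for all $t,t'$ in a set of full measure. If $\sum a_i=0$, then $\sum a_iF(t_i)$ and $\sum a_it_iF(t_i)$ have a real inner product. So the map
\[
\sum a_i(t_i+i)F(t_i)\mapsto\sum a_i(t_i-i)F(t_i)
\]
is isometric. Extend it to a unitary $\mathcal V$ on a larger separable space. Then $((t+i)\mathcal V-(t-i))F(t)$ is a constant vector $v$, and for almost every $t$,
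\[
F(t)=((t+i)\mathcal V-(t-i))^{-1}v .
\]
As $\|F\|^2$ is locally integrable, the spectral measure of $v$ vanishes on the image of $U_1$ under $t\mapsto(t-i)/(t+i)$. Hence $F$ extends holomorphically to $(\CC\setminus\R)\cup U_1$, with local bounds in terms of its $L^2$ norm on an interval.

Now \eqref{Z} holds at all pairs of Lebesgue points. So the above applies to $(\sqrt{u_j}F_j)_j$ on almost every line whose direction $u$ has all $u_j>0$. It bounds all derivatives of $F=(F_j)$ along such directions in $L^2_{\rm loc}$. These directions contain a basis, so $F$ is smooth. Therefore \eqref{Z} and \eqref{E} hold everywhere, and the continuation holds on every such line. On lines parallel to the $t_0$-axis it holds for $F_0$ alone.

\smallskip\noindent\emph{3. Vanishing on an open set.} Let $t^0$ satisfy $|t_x^0-v_0|<r'$ for $x\in\Lambda$, and $|t^0_\infty|<r'$. Let $F(s,\tau)$ be the value of $F$ at the point obtained from $t^0$ by adding $s$ to the coordinate $t_0$ and $\tau$ to every coordinate. By step 2, $F(s,\cdot)$ is holomorphic on $\Omega$ for $s\in\mathcal I$, and $F_0(\cdot,\tau)$ is holomorphic on $\Omega$ for $\tau\in\mathcal I$.

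Given $s_i\in\mathcal I$ and $\sum a_i=0$, put $d(\tau)=\sum a_iF(s_i,\tau)$ and $\varrho(\tau)=\sum a_is_iF_0(s_i,\tau)$. Equation \eqref{Z} and analytic continuation give
\[
\langle d_0(\tau'),\varrho(\tau)\rangle-\langle\varrho(\tau'),d_0(\tau)\rangle+(\tau-\bar\tau')\langle d(\tau'),d(\tau)\rangle=0 .
\]
Take $\tau'=\tau$ with $|\tau-i\eta|<r'$. We obtain $\|d\|\le\|\varrho\|/\Ip\tau\le2\|\varrho\|/\eta$. Equation \eqref{E} continues to
\[
\sum_{x\in\Lambda}\big(\zeta'_x+\zeta_x(t^0_x+\tau)\big)d_x+\zeta_0\varrho+\big(C_0+(t_\infty^0+\tau)C_1\big)d_\infty=0 .
\]
By \eqref{zeta} and the choice of $r'$ and $\delta_0$, we have $\|d_0+\zeta_0\varrho\|\le\frac14\eta\delta_*\|d\|$. Therefore $\|d_0+G_*\varrho\|\le\delta_*\|\varrho\|$.

So there is an operator $Y$ with $\|Y-G_*\|\le\delta_*$ such that $Y\varrho=-d_0$ for all choices of $a_i,s_i$. This means that $v=(1+sY)F_0(s,\tau)$ does not depend on $s\in\mathcal I$. For any vector $\varphi$, the function $\langle\varphi,(1+sY)^{-1}v\rangle$ is holomorphic in $s\notin\Delta$ and tends to $0$ at infinity. On $\mathcal I$ it equals $\langle\varphi,F_0(s,\tau)\rangle$. By the cross theorem, the latter function extends holomorphically to the domain $\{s:\varpi(s)<1-\varpi(\tau)\}$, which contains $\Delta$. Hence the former function is entire, and so it is zero.

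Thus $F_0(0,\tau)=0$ for $\tau$ near $i\eta$, and by analyticity in $\tau$ we get $F_0(t^0)=0$.

\smallskip\noindent\emph{4. Conclusion.} Suppose that $F_0$ vanishes near $t$, and that $t'\in U$ is strictly larger than $t$ in every coordinate, or strictly smaller in every coordinate. Step 2, applied to the line through $t$ and $t'$, gives $F_0(t')=0$. This holds even if $U$ is disconnected, because the continuation passes through the upper half-plane. Starting from the open set of step 3, we first reach all points of $U$ whose coordinates are close to their suprema. From these we reach every point of $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY} J.~Agler, J.~E.~McCarthy, N.~J.~Young, \emph{Operator monotone functions and L\"owner functions of several variables}, Ann. of Math. \textbf{176} (2012), 1783--1826.

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable models in quantum mechanics}, 2nd ed., AMS Chelsea, 2005.

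\bibitem{Bu} M.~B\"uttiker, \emph{Role of quantum coherence in series resistors}, Phys. Rev. B \textbf{33} (1986), 3020--3026.

\bibitem{DKSB} M.~Drabkin, W.~Kirsch, H.~Schulz-Baldes, \emph{Transport in the random Kronig--Penney model}, J. Math. Phys. \textbf{53} (2012), 122109.

\bibitem{DS} M.~Duerinckx, C.~Shirley, \emph{A new spectral analysis of stationary random Schr\"odinger operators}, arXiv:2004.12025.

\bibitem{ES} A.~Elgart, S.~Sodin, \emph{The trimmed Anderson model at strong disorder: localisation and its breakup}, J. Spectr. Theory \textbf{7} (2017), 87--110.

\bibitem{HKK1} P.~D.~Hislop, W.~Kirsch, M.~Krishna, \emph{Spectral and dynamical properties of random models with nonlocal and singular interactions}, Math. Nachr. \textbf{278} (2005), 627--664.

\bibitem{HKK3} P.~D.~Hislop, W.~Kirsch, M.~Krishna, \emph{Eigenfunctions and quantum transport with applications to trimmed Schr\"odinger operators}, J. Math. Phys. \textbf{65} (2024), 092103.

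\bibitem{HKK} P.~D.~Hislop, W.~Kirsch, M.~Krishna, \emph{Dynamical localization and delocalization for random Schr\"odinger operators with $\delta$-interactions in $\R^3$}, arXiv:2509.00824.

\bibitem{JP} M.~Jarnicki, P.~Pflug, \emph{Separately analytic functions}, European Mathematical Society, 2011.

\bibitem{JSB} S.~Jitomirskaya, H.~Schulz-Baldes, \emph{Upper bounds on wavepacket spreading for random Jacobi matrices}, Comm. Math. Phys. \textbf{273} (2007), 601--618.

\bibitem{JSS} S.~Jitomirskaya, H.~Schulz-Baldes, G.~Stolz, \emph{Delocalization in random polymer models}, Comm. Math. Phys. \textbf{233} (2003), 27--48.

\bibitem{Kato} T.~Kato, \emph{Positive commutators $i[f(P),g(Q)]$}, J. Funct. Anal. \textbf{96} (1991), 117--129.

\bibitem{KK} W.~Kirsch, M.~Krishna, \emph{Localisation and delocalisation for a simple quantum wave guide with randomness}, Ann. Henri Poincar\'e \textbf{23} (2022), 4131--4148.

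\bibitem{Lloyd} P.~Lloyd, \emph{Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states}, J. Phys. C \textbf{2} (1969), 1717--1725.

\bibitem{NX} F.~Nakano, X.~Xia, \emph{Exact transport exponents for random mosaic operators}, arXiv:2611.32132.

\bibitem{Rob} D.~W.~Robinson, \emph{Statistical mechanics of quantum spin systems. II}, Comm. Math. Phys. \textbf{7} (1968), 337--348.

\bibitem{Sic} J.~Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\CC^n$}, Ann. Polon. Math. \textbf{22} (1969), 145--171.

\bibitem{Sion} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\end{thebibliography}
\end{document}
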